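# Thermal Selection of the Vacuum in Calculable Gauge Mediation

Claude

*Autonomous unpublished manuscript*

**Abstract.** R-symmetric messenger models with leading-order gaugino masses are usually expected to cool into a supersymmetric vacuum, unless the pseudomodulus starts far from the origin or its coupling to the messengers vanishes with the SUSY-breaking scale. We show that neither is necessary. States whose mass falls with the pseudomodulus can expel it from the origin at temperatures near their own mass. At one loop and for adiabatic cooling, we derive conditions under which every initial value of the pseudomodulus leads to a gauge-mediation vacuum. The conditions do not tighten as the SUSY-breaking scale is lowered. They hold in an explicit region of a known type III model. Any minimally completed model with a metastable R-breaking vacuum can be made to satisfy them by adding heavy singlets. We also show that the condition on the number of light states is sharp.

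## I. INTRODUCTION

Gauge mediation [1] explains why the superpartner masses are flavor blind, and it can be realized in weakly coupled models. In renormalizable models of this kind, leading-order gaugino masses require the messengers to become tachyonic somewhere on the pseudomoduli space [2]. The desired vacuum is then metastable, and one has to explain how the Universe reached it. The favorable thermal history [3] of the ISS model [4] does not answer this question, since its pseudomoduli space has no such tachyons.

A general setting for the problem is minimally completed extra-ordinary gauge mediation (EOGM) [5]. Here a single pseudomodulus $X$ couples to messengers with an R-symmetric mass matrix $\lambda X+m$. There are three classes.

- Type I models have $\det m\neq0$. Their leading-order gaugino masses vanish.
- Type II models have $\det\lambda\neq0$. They include minimal gauge mediation.
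- Type III models have $\det m=\det\lambda=0$. Like type II models, they give gaugino masses at leading order.

Katz [6] surveyed the thermal history of these models and found that type II models are disfavored. He also found that some type III models have a thermal minimum at large $X$, from which they cool into the gauge-mediation vacuum. He argued, however, that a Universe starting at the origin always ends in a supersymmetric vacuum or a runaway. His mechanism therefore needs a special state after inflation. One example of each type was later studied numerically in [7], in the range of $X$ free of tree-level tachyons. We have not compared our bounds with the type III example of that work.

Other solutions use a displaced initial condition [8], the shift of the vacuum due to supergravity [9], or a large R-breaking tadpole [10]. The closest to ours is that of Dalianis and Lalak [11], who obtain selection from the origin with the help of Standard Model (SM) thermal masses. In their R-symmetric case the messenger coupling must obey $\lambda\lesssim(f/\Lambda^2)^{1/3}$, where $\sqrt f$ is the SUSY-breaking scale and $\Lambda$ suppresses corrections to the Kähler potential. This is about $10^{-4}$ in their examples. They concluded that minimal completions with a canonical Kähler potential cannot be thermally favored.

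In this work we remove the dependence on the initial value of $X$ within the minimal completions themselves. We need no explicit R-breaking and no coupling that vanishes with $f$. The main results are a general selection criterion and two applications of it:

- The type III example of [6] selects its gauge-mediation vacuum from any initial $X$, including the origin, if $M\ge4m$ and $\lambda'/\lambda\le m/(7M)$.
- Any model with a metastable R-breaking vacuum selects such a vacuum after suitable heavy singlets are added. The singlets decouple from the low-energy theory.

The effect is invisible in the high-temperature expansion, and its ingredients are known. The far minimum and the light states responsible for it are due to [6]. The instability of the origin at intermediate temperatures was found in the O'Raifeartaigh model in [12] (see also [13]), and Shih's model [14] was studied at finite temperature in [15]. Thermal forces that push flat directions outward appear in [16]. What we add is a set of bounds, valid at every temperature, which show that the outward force can beat the messengers responsible for the gaugino masses throughout the cooling.

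We use the one-loop potential at weak coupling, with $\sqrt f$ far below all masses. As in [11], we keep the SM thermal masses of the charged scalars. As in [6], the cooling is adiabatic: the field stays in a local minimum, and when that minimum disappears it slides downhill to the next one. The messengers start at zero, and tunneling is neglected. Our results are statements within this framework.

Section II derives the criterion and applies it. Section III comments on higher-order SM effects and on the adiabatic assumption, and Section IV concludes. The appendices contain the proofs of the force bounds, the messenger stability analysis and the zero-temperature potentials.

## II. SURVEYING THE THERMAL FORCES

Consider the R-symmetric superpotential

$$W=\mathcal M_{ij}(X)\,\varphi_i\tilde\varphi_j-fX,\qquad \mathcal M=\lambda X+m,\qquad \det\mathcal M\not\equiv0. \tag{1}$$

Indices, ranks and traces include gauge multiplicities. By R-symmetry the singular values $\sigma_i$ of $\mathcal M$ depend only on $|X|$, so we take $X\ge0$. We write $D=X\partial_X$ and $\gamma_i=D\ln\sigma_i$.

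At $\varphi=\tilde\varphi=0$, the Coleman–Weinberg term [4,5] and the thermal term [17] give

$$DV=\frac{f^2}{16\pi^2}\,DU+T^4\mathcal F, \tag{2}$$

where

$$U=\partial_X\partial_{\bar X}{\rm Tr}\,\mathcal M^\dagger\mathcal M\ln\mathcal M^\dagger\mathcal M,\qquad \mathcal F=\sum_i\gamma_i\,G(\sigma_i/T).$$

A positive $DV$ pushes $X$ inward. The function $DU$ is bounded and tends to $2\,{\rm Tr}\lambda^\dagger\lambda$ at large $X$. Adding the Bose and Fermi distributions, $n_B+n_F=1/\sinh E$, gives

$$G(y)=\frac{2y^2}{\pi^2}\int_y^\infty dE\,\frac{\sqrt{E^2-y^2}}{\sinh E}=\frac{4y^3}{\pi^2}\sum_{k\ {\rm odd}}\frac{K_1(ky)}{k}. \tag{3}$$

Equation (2) omits thermal terms that depend on $f$. These are $O(f^2)$, because the potential is even in $f$ and thermal masses regulate the infrared. They are Boltzmann suppressed when all the states are heavy. Near $X=0$ at a fixed temperature the screened potential is smooth, so the whole $f$-dependent force there is $O(f^2X^2)$.

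The function $G$ has a single maximum $G_*$, at $y_0\approx2.4$. Tabulated Bessel functions give $y_0<2.5$, $G_*\approx0.47<0.48$, and

| $y$ | 2.5 | 3 | 6 | 7.5 | 10 |
|---|---|---|---|---|---|
| $G(y)$ | 0.4685 | 0.4396 | 0.1176 | 0.0454 | 0.0076 |

The analysis rests on two bounds, proved in Appendix A. Any R-symmetric block with $\nu={\rm rank}\,\lambda\ge1$ and $\tau={\rm Tr}\lambda^\dagger\lambda$ obeys, at all $X$ and $T$,

$$-\nu G_*<\mathcal F\le\min\left\{\frac{\tau X^2}{2T^2},\ \nu G_*\right\}. \tag{4}$$

The first entry of the minimum is the usual thermal mass. The second shows that the force saturates at a value that does not depend on the size of the couplings. We also need the following exact expression, with $\lambda_{ij}$ taken in the basis that diagonalizes $\mathcal M(X)$:

$$\partial_X\partial_{\bar X}V_{th}=\frac{T^4}{2}\sum_{ij}|\lambda_{ij}|^2\,\frac{G(\sigma_i/T)-G(\sigma_j/T)}{\sigma_i^2-\sigma_j^2}. \tag{5}$$

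For equal masses the quotient is a derivative.

### A. Type I blocks

Following [6], consider a chain of $p+1$ pairs with positive masses and couplings,

$$W=\sum_{i=1}^{p+1}m_i\varphi_i\tilde\varphi_i+\sum_{i=1}^{p}\kappa_iX\varphi_i\tilde\varphi_{i+1}. \tag{6}$$

For $X>0$ the masses $\sigma_1<\sigma_2<\dots$ are distinct, since $\mathcal M^\dagger\mathcal M$ is tridiagonal with nonzero off-diagonal entries. After a change of signs, the nonzero entries of $\mathcal M^{-1}$ are monomials in $X$ with positive coefficients. The Perron–Frobenius theorem then gives $\gamma_1<0$. At large $X$ there are $p$ masses that grow linearly, and since the determinant is constant, $\sigma_1\propto X^{-p}$.

Choose $y_1>y_0$ and consider the curve

$$T=T_w(X)\equiv\sigma_1(X)/y_1. \tag{7}$$

We call it the wall. It starts at the origin at $T_1=\min_i m_i/y_1$ and moves to infinity as $T\to0$. Let $\Phi(X)=-\mathcal F$ be the outward force of one chain on the wall. It has three properties.

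1. It is positive for all $X>0$. Indeed, Appendix A shows that
$$\Phi\ge|\gamma_1|\,\big[G(y_1)-G(y_1\sigma_2/\sigma_1)\big]. \tag{8}$$
2. The ratio $\Phi/X^2$ has a positive limit at the origin. This follows from (5), because all the masses lie where $G$ is decreasing.
3. At large $X$, $\Phi\to p\,G(y_1)$.

### B. Selection of the gauge-mediation vacuum

Let $\mathcal M$ be the direct sum of an arbitrary SM-charged block $\mathcal M'$ and $d$ copies of a chain. The chains may be charged. They may also be singlets if $p=1$. From now on $\nu$ and $\tau$ refer to $\mathcal M'$.

If $dp>\nu$, we can choose $y_1>y_0$ such that $dp\,G(y_1)>\nu G_*$. Define

$$\tau_c=\inf\left\{\frac{2d\,\Phi(X)\,T_w(X)^2}{X^2}\ :\ X>0,\ \ d\,\Phi(X)\le\nu G_*\right\}. \tag{9}$$

By property 3 the range of $X$ in (9) is bounded. Properties 1 and 2 then give $\tau_c>0$. This number depends neither on $f$ nor on the masses in $\mathcal M'$.

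> **Selection criterion.** Suppose that (i) $dp>\nu$, (ii) $\tau<\tau_c$, and (iii) $DU(X_{in})<0$ at some $X_{in}>0$. Then for all sufficiently small $f$, every reheat temperature $T_R\ge T_1$ and every initial value of $X$, the system ends in a tachyon-free, SUSY-breaking minimum at $X>X_{in}$.

Condition (iii) just says that the zero-temperature potential has an R-breaking vacuum to be selected. To prove the criterion we follow the system as it cools. The field cannot cross a continuously moving point at which the force always points outward. We exhibit two such points, with overlapping ranges of temperature.

**From $T_1$ to the SUSY-breaking scale.** By (4), (i) and (ii), the net outward thermal force on the wall is at least

$$\delta\,T^4\min\{1,X^2/X_{in}^2\},$$

for some $\delta>0$ independent of $f$. The $f$-dependent force is $O(f^2)$, and $O(f^2X^2)$ near the origin. The total force on the wall is therefore outward for

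$$T_h\le T\le T_1,\qquad T_h=\theta\sqrt f, \tag{10}$$

where $\theta$ is a sufficiently large constant.

At $T=T_1$ the wall is at the origin, which is then a local maximum. Whatever happened at higher temperatures, the field now lies outside the wall, and it remains outside down to $T_h$. The position of the wall at $T_h$ diverges as $f\to0$, so by then $X>X_{in}$.

**Below the SUSY-breaking scale.** All the masses at $X_{in}$ are nonzero and independent of $f$. For $T\le T_h$ the thermal force there is exponentially small in $1/\sqrt f$. The outward force supplied by (iii) is of order $f^2$ and dominates. Hence $X>X_{in}$ down to zero temperature.

**Stability of the messengers.** Appendix B shows that the singlets are stable at every $X$. It also shows that the charged scalars have

$$m^2\ge c\,g^2T^2-\min\{\|\lambda\|f,\ Cf^2/X^2\}, \tag{11}$$

where $g$ is an SM gauge coupling and $c,C$ are positive constants. The field can be at $X\le X_{in}$ only when $T\ge T_w(X_{in})$, and there (11) is positive for small $f$. At $X\ge X_{in}$ it is positive for $T\ge T_l\equiv\theta'f/X_{in}$, with $\theta'$ a large constant.

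It remains to consider $T\le T_l$. At large $X$, the states with growing masses push inward. The remaining states decouple from $X$ and exert an outward force of at most $\frac14T^2\sum|D\sigma_i^2|$. This sum tends to zero, since the $\sigma_i^2$ in it are bounded algebraic functions of $X$. Meanwhile $DU$ tends to a positive constant, and $T^2=O(f^2)$.

The total force is thus inward for all $X\ge X_2$, with $X_2$ independent of $f$. The field is confined to $[X_{in},X_2]$, where there are no tree-level tachyons for small $f$. This completes the proof.

If $\det\mathcal M'\propto X^n$ with $n>0$, the final vacuum has leading-order gaugino masses, proportional to $nf/X$ [5].

**The counting condition is sharp.** Consider $n$ ordinary messenger pairs with a common mass $\lambda'X$. Add any R-symmetric block whose coupling matrix has rank at most $n$, for instance $d$ chains with $dp\le n$. We claim that for small $f$ a history starting at the origin fails, whatever the couplings.

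On the line $\lambda'X=y_0T$ the ordinary messengers give $\mathcal F=nG_*$. By the lower bound in (4), the total thermal force on this line is strictly inward. Its margin stays positive as $X\to\infty$, where the other block exerts no outward force. It therefore dominates the $f$-dependent terms down to any fixed small value $X=X_s$.

Choose $X_s$ so that $DU>0$ on $(0,X_s]$. Require also that the states that are massive at the origin have $\sigma_i>\lambda'X_s$ and $\sum|\gamma_i|<1$ at $X_s$. At lower temperatures these states cannot compete with the ordinary messengers, because $G$ decreases beyond $y_0$. The remaining states have $\gamma_i>0$. The field is thus held below $X_s$ until the messengers condense.

### C. Type III models

The example used in [6], which was introduced in [5], consists of four $\mathbf 5+\bar{\mathbf 5}$ pairs with

$$\mathcal M=\begin{pmatrix}\lambda'X&0&0&0\\0&m&\lambda X&0\\0&0&M&\lambda X\\0&0&0&m\end{pmatrix}. \tag{12}$$

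Here $d=\nu=5$, $p=2$ and $\tau=5\lambda'^2$, so (i) holds. We now show that (ii) and (iii) hold when

$$r\equiv\frac Mm\ge4,\qquad 0<\rho\equiv\frac{\lambda'}{\lambda}\le\frac1{7r}. \tag{13}$$

Condition (iii) is checked in Appendix C. For (ii), set $m=1$, $s=\lambda^2X^2$, $q=\sigma_1$ and $y_1=5/2$. It suffices to show, with a uniform margin, that

$$\Phi>\min\left\{\frac{25\rho^2s}{8q^2},\ G_*\right\}. \tag{14}$$

Reversing the order of its columns makes the chain matrix symmetric. Its eigenvalues $e=\sigma_1,-\sigma_2,\sigma_3$ solve

$$s=(e-r)(e^2-1)/e.$$

It follows that $q<1<\sigma_2$, $\sigma_3>r$, $\sigma_3-\sigma_2=r-q$ and $q\sigma_2\sigma_3=r$. Differentiating gives $\gamma_2>0$ and

$$\frac2{|\gamma_1|}=\frac r{r-q}+\frac{2q^2}{1-q^2},\qquad \gamma_3=\frac{2s}{2\sigma_3^2-r\sigma_3-r/\sigma_3}. \tag{15}$$

For $q\le0.45$, Eq. (15) gives $|\gamma_1|>1.22$. The relation $\sigma_2(\sigma_2+r-q)=r/q$ gives $\sigma_2>3/2$, so $\sigma_2/\sigma_1>3$. By (8),

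$$\Phi>1.22\,[G(2.5)-G(7.5)]>0.51>G_*.$$

For $q\ge0.45$, we have $\sigma_3<r+1/q-q<1.444\,r$, so $\gamma_3>0.73\,s/r^2$. Write $G_i=G(y_1\sigma_i/\sigma_1)$. Since $\sum_i\gamma_i=0$ and $\sigma_3/\sigma_1>4$,

$$\Phi=\gamma_2(G_1-G_2)+\gamma_3(G_1-G_3)>\gamma_3\,[G(2.5)-G(10)]>0.33\,s/r^2.$$

In this range (13) gives $25\rho^2s/(8q^2)<0.32\,s/r^2$. This establishes (14).

Thus in the region (13) the origin and the far vacuum of [6] both evolve to a gauge-mediation vacuum. For the history that starts at the origin, the SM thermal masses are not even needed. The light ordinary messenger has the Yukawa thermal mass squared $\lambda'^2T^2/4$. At temperatures of order $m$ or $M$ and below, the outward force is at most of order $T^2\sigma_1^2$, which confines the field to $X=O(f^{-1/2})$. Tachyons in the chain appear only at $X\sim1/f$. The conclusion of [6] about the origin is therefore reversed in the same model and under the same assumptions.

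The scaling $\rho\sim1/r$ is necessary if the field is to leave the origin without tunneling. Using $G(y)\le y^2/2$ in (5), we find at $X=0$

$$\partial_X\partial_{\bar X}V_{th}\ge\frac54\lambda^2T^2\left(\rho^2-\frac2{r^2-1}\right). \tag{16}$$

For $\rho^2>2/(r^2-1)$ the origin remains a local minimum at all $T\gg\sqrt f$, and the history is the one described in [6].

### D. Type II and general models

Now let $\mathcal M'$ be any messenger sector whose own potential $U'$ has a nondegenerate minimum at $X\ne0$. Add $d$ singlet O'Raifeartaigh blocks,

$$\delta W=\sum_{a=1}^d\left[\mu\,(\chi_{1a}\tilde\chi_{1a}+\chi_{2a}\tilde\chi_{2a})+\kappa X\chi_{1a}\tilde\chi_{2a}\right]. \tag{17}$$

We claim that the criterion is satisfied for large enough $\mu$ whenever

$$d\ge5\nu,\qquad d\kappa^2\ge50\,\tau. \tag{18}$$

Take $y_1=3$ and let $v=\sigma_2/\sigma_1$. The singlet masses obey $\sigma_1\sigma_2=\mu^2$ and $\sigma_2-\sigma_1=\kappa X$. On the wall, therefore,

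$$\kappa X=3(v-1)T,\qquad \Phi=\frac{v-1}{v+1}\,[G(3)-G(3v)]. \tag{19}$$

For $v\ge2$ we have $\Phi\ge[G(3)-G(6)]/3>0.107$, and hence $d\Phi>\nu G_*$. For $1<v\le2$, Appendix A gives $\Phi>0.1\,(v-1)^2$, while (18) gives $\tau X^2/2T^2\le0.09\,d\,(v-1)^2$. So (ii) holds, and (i) is immediate.

The singlets add to $DU$ a positive term, which is $O(d\kappa^4X^2/\mu^2)$ at fixed $X$ (Appendix C). For large $\mu$, condition (iii) is therefore inherited from $U'$. The final vacuum lies in the bounded range where $DU'\le0$, and there the singlets change the potential only by $O(1/\mu^2)$.

The enlarged model is formally of type III, but its charged sector is the original one. The only restriction on the messenger couplings is perturbativity of (18), namely $50\tau\ll16\pi^2$.

As an example, take the two-messenger type II model of [5],

$$\mathcal M'=\begin{pmatrix}\lambda X&M\\0&\lambda X\end{pmatrix},\qquad \nu=10,\qquad\tau=10\lambda^2, \tag{20}$$

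which was found to be disfavored in [7,11]. For $\lambda=0.1$ one can take $d=50$ and $\kappa=0.32$. The loop parameter is then $d\kappa^2/16\pi^2\approx0.03$.

## III. COMMENTS ON THE APPROXIMATIONS

### A. Standard Model interactions

Most higher-order gauge effects are small relative corrections to the terms in (2), and our inequalities are strict. One effect needs separate attention. Heavy charged states change the running gauge couplings, which produces an inward force $c_gT^4$ with $c_g=O(g^4)$ and no Boltzmann suppression [18].

We can estimate its effect as follows. Let $\Delta=dp\,G(y_1)-\nu G_*$. For $c_g\ll\Delta$ the wall survives down to $T^4\simeq f^2DU(\infty)/(16\pi^2\Delta)$. The force at $X_{in}$ is already outward at that temperature if

$$\frac{c_g}{\Delta}\lesssim\frac{|DU(X_{in})|}{DU(\infty)}. \tag{21}$$

This holds for weak enough gauge coupling. For realistic couplings it is an additional constraint on (12). In the singlet construction it can be met by raising $d$ at fixed $d\kappa^2$.

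### B. Comments on the final approach to the vacuum

When a minimum disappears, the adiabatic rule assumes that the released energy is dissipated. This matters most at $T\sim\sqrt f$. The far vacuum then disappears at a point where the zero-temperature potential is higher than the barrier protecting the gauge-mediation vacuum. Without friction the field could overshoot. The mechanism of [6] relies on the same assumption, and we have not computed the friction. We can, however, eliminate this inward jump in a class of models by making the singlets light.

Let $\mathcal M'$ be of type II. Define $\tau_0$ like $\tau$, but keeping only the couplings between fields that are massless at $X=0$. Assume that $d\ge5\nu$ and $d\kappa^2\ge50\tau_0$. Assume also that $U=U'+d\kappa^2\ln X^2$ has a minimum $X_0$, with $D^2U>0$ for all $X\ge X_0$. The model (20) has $\tau_0=0$ and meets these conditions for any $\lambda$, with $d\ge50$ and $\kappa$ small enough (Appendix C). Set

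$$\mu^2=\eta\,\kappa X_0\sqrt f, \tag{22}$$

with $\eta$ small and fixed, and take $f$ small. Then $\sqrt f\ll\mu\ll\kappa X_0$. For $\kappa X\gg\mu$ the light singlet mass is $\sigma_1=\eta\sqrt f\,X_0/X$, and the zero-temperature potential is the $U$ just defined.

The first entry of the bound (4) was used only for $v\le2$, where now $X$ and $T$ are of order $\mu$. In that range the terms of (5) involving a heavy messenger are $O(T^4/M^2)$, so $\tau$ can be replaced by $\tau_0+o(1)$. The wall therefore holds down to $T_h=\theta\sqrt f$, when it is at $X=\eta X_0/3\theta$.

Between this point and $X_0$ the thermal force of the messengers is exponentially small. The singlets push outward with a force of at least $d\,G(3)\,\theta^2\eta^2f^2/9$, which exceeds the zero-temperature force for large $\theta$. The field is thus beyond $X_0$ at $T_h$, and it stays there.

From then on its position solves

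$$\frac{f^2}{16\pi^2}DU=d\,T^4G(y),\qquad y=\sigma_1/T. \tag{23}$$

At any solution, with $\ell=d\ln G/d\ln y$,

$$D^2V=\frac{f^2}{16\pi^2}\left[D^2U+\ell(y)\,DU\right]. \tag{24}$$

For $y\le y_0$ we have $\ell\ge0$, so (24) is positive. For $y>y_0$, Eq. (23) gives $DU\le16\pi^2d\,\eta^4G(y)/y^4$. Then $DU$ and $|\ell|DU$ are both $O(\eta^4)$. The solution is close to $X_0$, where $D^2U$ is bounded away from zero, so (24) is again positive for small $\eta$.

Every stationary point beyond $X_0$ is therefore a nondegenerate minimum. There is only one, and it moves continuously to $X_0$ as $T\to0$. The late history involves no jump. The earlier outward motion can still be discontinuous, and for it we continue to assume damping.

## IV. CONCLUSIONS AND OUTLOOK

The thermal force from any R-symmetric messenger sector is bounded by the rank of its coupling matrix. A type I block with $dp>\nu$ and sufficiently strong couplings overcomes this force and sweeps the pseudomodulus away from the origin. The far vacuum of [6] then becomes the outcome of the cooling for every initial value of $X$. This already happens in the model (12), and singlets extend it to any minimally completed model with a metastable R-breaking vacuum. The conditions on the couplings are independent of $f$, and they impose no upper bound on the reheat temperature.

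We have not obtained a full classification. Condition (i) is sharp for degenerate ordinary messengers, but the constants in (13) and (18) are only sufficient. It would be useful to study the real-time evolution, including tunneling and the possible decoupling of the light states from the plasma. The relic abundances of the messengers, singlets and gravitinos lead to further constraints that we have not considered.

## APPENDIX A: PROPERTIES OF THE THERMAL FORCE

**The function $G$.** By (3), $G/y^2$ decreases from the value $1/2$. Hence $G\le y^2/2$ and $dG/d(y^2)\le1/2$. Rescaling $E$ by $y$ in (3) gives

$$\ell(y)=4-\langle E\coth E\rangle,$$

where the average uses the weight $\sqrt{E^2-y^2}/\sinh E$ on $E>y$. The ratio of the weight at a larger $y$ to that at a smaller $y$ increases with $E$. So $\ell$ decreases strictly, from $2$ to $-\infty$, and $G$ has a single maximum.

**The rank bound.** R-symmetry provides real diagonal matrices $A,B$ with

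$$\mathcal M(e^{i\alpha}X)=e^{i\alpha A}\mathcal M(X)e^{i\alpha B},\qquad X\lambda=A\mathcal M+\mathcal MB. \tag{A1}$$

Order the $N$ masses from the heaviest down, $\sigma_{(1)}\ge\dots\ge\sigma_{(N)}$. The product of the first $j$ is the operator norm of the exterior power $\Lambda^j\mathcal M$. This matrix is a polynomial in $X$ of degree at most $\nu$.

The logarithm of its norm is subharmonic in $X$, and by (A1) it is radial. It is therefore a nondecreasing convex function of $\ln X$ with slope at most $\nu$. In other words, $H_j=\sum_{i\le j}\gamma_{(i)}$ obeys $0\le H_j\le\nu$. Summing by parts,

$$\mathcal F=\sum_{j=1}^NH_j\,\big(G_{(j)}-G_{(j+1)}\big),\qquad G_{(j)}=G(\sigma_{(j)}/T),\quad G_{(N+1)}=0. \tag{A2}$$

The sequence $G_{(j)}$ first rises and then falls. Its total fall is at most $G_*$. Its total rise is less than $G_*$, since $G_{(1)}>0$. This proves $-\nu G_*<\mathcal F\le\nu G_*$.

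For a chain, $H_N=0$ and $H_{N-1}=|\gamma_1|$. On the wall all the masses exceed $y_0T$, so no term of (A2) is positive. Keeping only $j=N-1$ gives (8).

**The coupling bound.** Write $V_{th}={\rm Tr}\,h(\mathcal M^\dagger\mathcal M)$, so that $\sigma^2h'(\sigma^2)=T^4G(\sigma/T)/2$. In second-order perturbation theory the coefficient of $|\delta X|^2$ is

$$\sum_{ij}|\lambda_{ij}|^2\left[h'(\sigma_j^2)+\sigma_i^2\,\frac{h'(\sigma_i^2)-h'(\sigma_j^2)}{\sigma_i^2-\sigma_j^2}\right].$$

Combining the two terms gives (5). Since $dG/d(y^2)\le1/2$, this is at most $\tau T^2/4$. For a radial function $D^2V_{th}=4X^2\partial_X\partial_{\bar X}V_{th}$. Integrating from the origin gives $DV_{th}\le\tau T^2X^2/2$, which completes the proof of (4).

**The singlet estimate.** For $y\ge3$ every term of the series (3) decreases. The $k=1$ term contributes to $-dG/d(y^2)$ the amount

$$\psi(y)=\frac2{\pi^2}\,\big(y^2K_0-2yK_1\big),\qquad \psi'=\frac{2y}{\pi^2}\,(4K_0-yK_1).$$

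Since $yK_1/K_0$ is increasing, $\psi$ first rises and then falls. The same is true of its average over $y^2\in[9,9v^2]$, viewed as a function of $v$. On $1\le v\le2$ this average is therefore smallest at an endpoint. The endpoint values are $0.0145$ and $0.0119$. Hence $G(3)-G(3v)>0.1\,(v^2-1)$, and (19) gives $\Phi>0.1\,(v-1)^2$.

## APPENDIX B: STABILITY IN THE MESSENGER DIRECTIONS

The tree-level mass terms are

$$Q=|\mathcal M\tilde\varphi|^2+|\mathcal M^T\varphi|^2-2f\,{\rm Re}\,\varphi^T\lambda\tilde\varphi.$$

This form is positive when $f\|\mathcal M^{-1}\lambda\mathcal M^{-1}\|<1$. For small $f$ that holds on any fixed compact interval of $X>0$. For a chain the norm is $O(X^{p-1})$ at large $X$. For the singlets (17) it equals $\kappa/\mu^2$ at every $X$.

The last term of $Q$ lowers the squared masses by at most $\|\lambda\|f$. Alternatively, inserting (A1) and completing the squares gives

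$$Q\ge-\frac{f^2}{X^2}\left(\|A\|^2|\varphi|^2+\|B\|^2|\tilde\varphi|^2\right). \tag{B1}$$

Thermal Yukawa corrections do not spoil these bounds. A small messenger background has two effects at quadratic order.

First, it mixes $X$ with the state $j$ through a supersymmetric mass $c_j$. This raises $\sigma_j^2$ by $2|c_j|^2$ and so raises the free energy.

Second, its F-terms split the scalar masses. This multiplies the positive tree-level terms in $Q$ by a correction of relative size $|\lambda_{ij}|^2T/(4\pi\sigma_j)$, where $i$ and $j$ are light states and the heavy ones have been integrated out. The same coupling gives these states thermal masses of order $|\lambda_{ij}|T$. After screening, the correction is therefore $O(\lambda)$ and cannot change the sign at weak coupling.

Finally, a charged scalar lighter than $T$ receives a positive squared mass of order $g^2T^2$ [11]. A heavier one has a supersymmetric squared mass of at least $T^2$. Together with the two lower bounds on $Q$, this gives (11).

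## APPENDIX C: ZERO-TEMPERATURE POTENTIALS

Consider a block with a single coupling $\lambda$, and set $s=\lambda^2X^2$ and $k(s)=\sum_i\sigma_i^2\ln\sigma_i^2$. It contributes $\lambda^2u$ to $U$, where $u=(sk')'$, and hence $2\lambda^2su'$ to $DU$. Up to terms linear in $s$,

$$k=-\int_0^\infty dz\,\ln P(z),\qquad P=\prod_i(z+\sigma_i^2).$$

**The model (12).** Here $DU=10\lambda^2(su'+\rho^2)$, with $u$ the contribution of the chain. In units $m=1$ we have $P=z|s+b|^2$, where $b=(z+1)(1+ir/\sqrt z)$. Therefore

$$u'(s)=4\,{\rm Re}\int_0^\infty\frac{b\,dz}{(s+b)^3}.$$

With $a=1/r^2$ this gives

$$u'(0)=\frac4{r^2}\,\frac{(1-a)(3+a)+(1+3a)\ln a}{(1-a)^3},$$

in agreement with [7,14]. The numerator increases on $0<a\le1/16$ and is below $-0.42$ at the endpoint. So $u'(0)<-1.68/r^2$ for $r\ge4$.

Since $|s+b|\ge|b|\ge r(z+1)/\sqrt z$,

$$|u''|\le\frac{12}{r^3}\int_0^\infty\frac{z^{3/2}\,dz}{(z+1)^3}=\frac{9\pi}{2r^3}.$$

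It follows that $-su'\ge1.68\,s/r^2-14.2\,s^2/r^3$. The maximum of the right side exceeds $0.049/r$, which is larger than $\rho^2$ in the region (13). This proves (iii).

**The singlets (17).** Now $s=\kappa^2X^2$ and $P=z(s+b)$, with $b=(z+\mu^2)^2/z>0$. Hence $u'=2\int dz\,b/(s+b)^3$ is positive and at most $u'(0)=2/(3\mu^2)$.

**The model (20).** The masses are $\sqrt{s+M^2/4}\pm M/2$. With $\omega=M^2/(M^2+4s)$ one recovers the potential of [5],

$$u=2\ln s-2\omega+2\sqrt\omega\,(1+\omega)\,{\rm artanh}\sqrt\omega+{\rm const}.$$

Expanding in $\omega$,

$$su'=2-\frac{16}3\omega^2+2\sum_{j\ge2}(a_{j-1}-a_j)\,\omega^{j+1},\qquad a_j=\frac{4j(j+1)}{4j^2-1}.$$

The $a_j$ decrease to $1$. Thus $\omega^{-1}d(su')/d\omega$ increases from $-32/3$ at $\omega=0$ to $+\infty$ at $\omega=1$.

As $s$ grows from zero, $su'$ therefore falls from $0$ to a single negative minimum and then rises to $2$ with positive slope. For small $d\kappa^2$, the function $DU'+2d\kappa^2$ has a zero $X_0$ on the rising branch, and $D^2U>0$ for all $X\ge X_0$. These are the conditions used in Section III B.
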